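\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\etal}{\textit{et al.}~}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defined}{\triangleq}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\Dir}{\mathsf{Dir}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
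\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bzero}{\mathbf{0}}

\title{Achieving the Spectral Bound on the Privacy-Utility Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-.5in}

\begin{abstract}
We ask how accurately useful functions of a dataset can be estimated from a release that prevents the estimation of private functions. In mean-squared error, the covariance of these functions gives a spectral bound on the privacy-utility trade-off (PUT), which is attained for Gaussian data. We prove that this bound determines the PUT far beyond the Gaussian case. For $n$ independent discrete records and additive statistics, we construct a synthetic database that has the distribution of the data, gives no advantage in estimating up to $o(n)$ private statistics, and attains the bound for all useful statistics at once. Its error vanishes with the influence of a single record on the private statistics, at a rate that is optimal up to the square root of a logarithm. With no assumption on influence, the bound is achievable within a factor that depends only on the least likely symbol of one record. For linear statistics of any log-concave distribution, it is achievable within a factor of $9$ in every dimension. Finally, when the release must be independent of the private statistics, we show that the utility that can always be guaranteed is exactly the inverse Fisher information of a record.
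\end{abstract}

\section{Introduction}

The owner of a dataset often wants to disclose some of its features and conceal others. A hospital may publish patient records for research while protecting the complication rates of its departments. A user may share her ratings with a recommender while concealing the scores that predict her income or her health. In both cases there can be thousands of private features, and the owner may not know which useful features the analyst will compute.

Wang \etal\cite{wang} formulated this problem in the language of estimation. The release should allow useful functions to be estimated with small minimum mean-squared error (MMSE), and should keep the MMSE of private functions large. They bounded the resulting privacy-utility trade-off (PUT) in terms of the principal inertia components (PICs) of the data. As they explain, the bound ignores the requirement that a privacy-assuring mapping have non-negative entries. They proved that it is achievable up to a utility equal to the probability of the least likely value of the data, and found it nearly tight in a two-bit experiment. For a database of $n$ records, that probability is at most $2^{-n}$.

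This leaves open whether the bound describes the true PUT of high-dimensional data. Removing linear correlation with the private functions does not settle the matter, since an adversary may use a nonlinear estimator. Nor does the central limit theorem, since the number of functions can be comparable to the number of records and we may require leakage that is exactly zero. We answer the question for independent records and for log-concave data. The rest of this section summarizes the results, reviews earlier work, and fixes notation.

\subsection{Overview and Main Contributions}

Let $Z\in\Reals^d$ collect all private and useful functions of the data $X$, and let $\bSigma$ be its covariance. A release $Y$ affects their MMSEs only through the matrix $\bM=\Cov(\E[Z|Y])$. Always $\bzero\preceq\bM\preceq\bSigma$, which we call the \emph{spectral bound}. Section~\ref{sec:region} explains how it contains the PIC bound of \cite{wang}. We prove that \emph{every} matrix $\bzero\preceq\bM\preceq c\bSigma$ is attained exactly by some release, with a factor $c$ that does not deteriorate with the dimension.

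\subsubsection*{Database PUTs}
In Section~\ref{sec:database}, $X$ consists of independent records whose symbols have probability at least $p$, and the functions are sums over records. Suppose that no record contributes more than a fraction $\eta$ of the variance of any linear combination of the private functions. Our main result, Theorem~\ref{thm:synthetic}, constructs a synthetic database $Y\sim X$ from which no estimator of a private function improves on its prior mean. The same $Y$ achieves the smallest possible MMSE for every additive function of unit variance, up to
\[
O\Big(\sqrt{(\eta/p)\log(2/\eta)}\Big).
\]
The number of private functions does not enter this bound, and the order $\sqrt{\eta/p}$ is necessary. Theorem~\ref{thm:region} covers the whole trade-off. It gives $c\to1$ when single records have vanishing influence on $Z$, and $c=p/8$ in all cases. The linear dependence on $p$ is optimal.

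\subsubsection*{Perfect Privacy}
In Section~\ref{sec:perfect}, the release must be independent of the private variable. Theorem~\ref{thm:hamilton} shows, for an arbitrary private variable, that a utility equal to the inverse conditional Fisher information is achievable. The mapping runs Hamiltonian dynamics for a quarter period and discloses the momentum. Theorem~\ref{thm:exact} gives a matching converse for every record distribution: in the worst case over linear private statistics, the inverse Fisher information is exactly what can be guaranteed.

\subsubsection*{Log-Concave Data}
Section~\ref{sec:logconcave} removes the independence assumption. Theorem~\ref{thm:logconcave} gives $c=1/9$ for every log-concave $Z$. This includes the uniform distribution on a convex body, whose Fisher information is infinite.

\subsection{Related Work}

The PIC approach to privacy was developed by Calmon \etal\cite{calmon} and Wang \etal\cite{wang}, and estimation-based trade-offs were also studied by Asoodeh \etal\cite{asoodeh}. Rassouli and G\"und\"uz \cite{rassouli} reduced perfect privacy on finite alphabets to a linear program over posterior distributions. Zamani \etal\cite{zamani} recently built binary mechanisms for $\chi^2$-utility from a single singular vector. Bruno and Vaccaro \cite{bruno} showed that the related privacy funnel is NP-hard. The concealment of aggregate statistics has been considered under other privacy metrics in \cite{zhang,lin}.

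Besides \cite{wang}, the closest work is by Zhao \etal\cite{zhao}, who derived the spectral bound for invariant representation learning. They showed that it is tight under the hypothesis that every $\bzero\preceq\bM\preceq\bSigma$ is attainable, and verified this hypothesis for Gaussian features. Linear concept erasure \cite{belrose} protects only against linear adversaries. Under independence, the best release is described by a Wasserstein barycenter \cite{chzhen,xu}, and Theorem~\ref{thm:hamilton} gives a lower bound on the variance of that barycenter. Fisher information has served as a measure of leakage \cite{farokhi}, whereas here it characterizes utility. We know of no earlier dimension-free achievability result for the spectral bound in the non-Gaussian classes treated here.

Our proofs use several known ideas. Theorem~\ref{thm:synthetic} uses Marton's sequential coupling \cite{marton}, and iterates the passage from Stein kernels to scores found in \cite{nourdin}. Theorem~\ref{thm:hamilton} combines the invariance behind Hamiltonian Monte Carlo \cite{duane} with the speed limit of Mandelstam and Tamm \cite{mandelstam}. The converse in Theorem~\ref{thm:exact} adapts the classical efficiency of equivariant location estimators \cite{stone} and Huber's variational definition of Fisher information \cite{huber}. Theorem~\ref{thm:logconcave} uses Eldan's stochastic localization \cite{eldan}, whose center was steered along a prescribed set by Klartag \cite{klartag}. It also relies on a recent inequality of Letwin \cite{letwin} (see also \cite{chen,bizeul}), which is used to control the localization process in \cite{bkl,kl}.

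\subsection{Notation}

Matrices are bold, $|\cdot|$ is the Euclidean norm, and $\|U\|_2^2\defined\E|U|^2$. We write $[n]\defined\{1,\dots,n\}$ and $[\bzero,\bK]\defined\{\bM\mid\bzero\preceq\bM\preceq\bK\}$. The notation $U\sim V$ means equality in distribution, and $S\to X\to Y$ denotes a Markov chain. A \emph{release} of $X$ is the output of a randomized mapping $P_{Y|X}$. All random variables take values in Polish spaces. A \emph{test function} is a bounded $C^1$ function with bounded gradient.

\section{The Estimation Region}
\label{sec:region}

\begin{defn}
For a square-integrable $Z\in\Reals^d$, let $\bM(Z|Y)\defined\Cov(\E[Z|Y])$. The \emph{estimation region} $\calR(Z)$ is the set of matrices $\bM(Z|Y)$ over all releases $Y$.
\end{defn}

If $Z$ is a function of $X$, releases of $X$ and of $Z$ give the same region. With $\bSigma=\Cov(Z)$, we have $\mmse(a^TZ|Y)=a^T(\bSigma-\bM(Z|Y))a$. This gives the spectral bound
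\begin{equation}
\label{eq:spectral}
\calR(Z)\subseteq[\bzero,\bSigma].
\end{equation}
Both sides transform in the same way under invertible linear maps. After centering $Z$ and restricting to the range of $\bSigma$, we may therefore assume that $\E Z=0$ and $\bSigma=\bI$.

The region determines both PUTs of \cite{wang}. Let $S\to X\to Y$, where $S$ is private. If $X$ is finite and $Z$ is an orthonormal basis of its centered functions, then $\chi^2(X;Y)=\tr(\bM)$ and $\chi^2(S;Y)=\tr(\bB\bM)$, where the nonzero eigenvalues of $\bB=\bM(Z|S)$ are the nonzero PICs of $P_{S,X}$. Optimizing over $\bM\in[\bzero,\bI]$ gives the upper bound in \cite[Theorem~2]{wang}.

Suppose instead that unit-variance private functions $s_1,\dots,s_m$ of $S$ and useful functions $u_1,\dots,u_l$ of $X$ are given. Let $Z$ list the variables $\E[s_i(S)|X]$ and then the $u_j(X)$. Then $\mmse(s_i(S)|Y)=1-\bM_{ii}$, so the best worst-case utility under privacy thresholds $\theta_i$ is
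\begin{equation}
\label{eq:composite}
\max\Big\{\min_{j\in[l]}\bM_{m+j,m+j}\ \Big|\ \bM\in\calR(Z),\ \bM_{ii}\le1-\theta_i\text{ for }i\in[m]\Big\}.
\end{equation}
Replacing $\calR(Z)$ by $[\bzero,\bSigma]$ gives a semidefinite program of size $m+l$. If $[\bzero,c\bSigma]\subseteq\calR(Z)$, then \eqref{eq:composite} is at least $c$ times the value of that program, with no relaxation of the privacy constraints.

The last part of the next lemma reduces such an inclusion to the case of zero leakage.

\begin{lem}
\label{lem:region}
Let $Z$ be centered and square-integrable.
\begin{enumerate}
\item $\calR(Z)$ is convex and compact.
\item If $\|Z_k-Z\|_2\to0$, $\bM_k\in\calR(Z_k)$ and $\bM_k\to\bM$, then $\bM\in\calR(Z)$.
\item If $\E[Z|W]=W$, then $\calR(W)\subseteq\calR(Z)$.
\item Let $c>0$. Suppose that for every orthogonal projector $\bPi$ there is a release with $(\bI-\bPi)\E[Z|Y]=0$ and $\bM(Z|Y)\succeq c\bPi$. Then $[\bzero,c\bI]\subseteq\calR(Z)$.
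\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{app:region}.
\end{proof}

We use the following definition of Fisher information, which does not presuppose a smooth density.

\begin{defn}
A square-integrable random vector $\xi$ is a \emph{score} of $U\in\Reals^d$ given $S$ if $\E[\nabla f(U)|S]=\E[\xi f(U)|S]$ for every test function $f$. In this case $\bar\xi\defined\E[\xi|S,U]$ is the unique score that is a function of $(S,U)$, and the \emph{Fisher information} is $\bJ(U|S)\defined\E[\bar\xi\bar\xi^T]\preceq\E[\xi\xi^T]$. If no score exists, the Fisher information is infinite. For constant $S$ we write $\bJ(U)$.
\end{defn}

Scores have mean zero. Where the conditional density is smooth and positive, integration by parts gives $\bar\xi=-\nabla_u\log f_{U|S}(U|S)$.

\section{Database PUTs:\\ One Synthetic Release for All Statistics}
\label{sec:database}

Let $X=(X_1,\dots,X_n)$ consist of independent records. Record $i$ has distribution $\mu_i$ on a finite alphabet with at least two symbols, and $\mu_i(x)\ge p$ for all $i$ and $x$.

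\begin{defn}
An \emph{additive statistic} is a function $z(X)=\sum_iz_i(X_i)$, possibly vector-valued, with $\E z_i(X_i)=0$. It has \emph{leverage at most $\eta$} if $\Cov(z_i(X_i))\preceq\eta\,\Cov(z(X))$ for every $i$.
\end{defn}

After centering, counts, histograms of subpopulations and linear scores are additive. If the pairs $(S_i,X_i)$ are independent, the conditional expectation given $X$ of an additive function of $(S_1,\dots,S_n)$ is also additive. Every additive statistic has leverage at most $1$. For uniform signs and an $m\times n$ matrix $\bA$ with orthonormal rows and columns of equal length, $\bA X$ has leverage $m/n$. Define
\[
\epsilon(\eta,p)\defined600\sqrt{\frac{\eta}{p}\Big\lceil\log_2\frac2\eta\Big\rceil}.
\]

\begin{thm}
\label{thm:synthetic}
Let $s(X)\in\Reals^m$ be an additive statistic with leverage at most $\eta\in(0,1]$, and let $\epsilon=\epsilon(\eta,p)$. There is a release $Y=(Y_1,\dots,Y_n)$ such that
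\begin{enumerate}
\item $Y\sim X$, and $\Pr(Y_i\ne X_i)\le\epsilon$ for every $i$;
\item $\E[s(X)|Y]=0$;
\item $\E(u(X)-u(Y))^2\le\epsilon\,\Var(u(X))$ for every real additive statistic $u$ uncorrelated with $s$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{app:synthetic}.
\end{proof}

Any real additive statistic can be written as $u=b^Ts+u^\perp$, with $u^\perp$ uncorrelated with $s$. Every release with property~2 satisfies $\mmse(u(X)|Y)=\Var(b^Ts(X))+\mmse(u^\perp(X)|Y)$. The first term is unavoidable, and the release in Theorem~\ref{thm:synthetic} satisfies
\[
\mmse(u(X)|Y)\le\Var(b^Ts(X))+\epsilon\,\Var(u^\perp(X))
\]
for all $u$ simultaneously. The designer therefore need not know the useful functions. The release also meets the constraint $Y\sim X$ imposed in \cite[Section~4]{wang}.

For generic weights, $s(X)$ determines $X$, so no informative release is independent of $s(X)$. We instead write $X$ as a slightly noisy observation of a continuous variable $V$, and make $Y$ independent of $W=\E[s(X)|V]$. This gives property~2 exactly. The main work is to show that conditioning on $W$ barely affects a single record, or a statistic uncorrelated with $s$, even after most other records are revealed.

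The rate in Theorem~\ref{thm:synthetic} is optimal up to the logarithm, even without the constraint $Y\sim X$.

\begin{example}[Hiding a count]
Let the $X_i$ be i.i.d.\ Bernoulli$(p)$ with $p\le1/2$ and $v\defined np(1-p)\ge4$. The statistic $s=\sum_iX_i-np$ has leverage $\eta=1/n$. Suppose $\E[s|Y]=0$. Since $X_i$ is binary, $\E|X_i-\E[X_i|Y]|=2\,\mmse(X_i|Y)$. By H\"older's inequality and $\E s^4\le4v^2$,
\[
\sum_i\mmse(X_i|Y)\ge\frac12\E|s|\ge\frac{v^{3/2}}{2(\E s^4)^{1/2}}\ge\frac{\sqrt v}{4}.
\]
The statistics $u^{(i)}=X_i-p-s/n$ are uncorrelated with $s$, their variances sum to at most $v$, and $\mmse(u^{(i)}|Y)=\mmse(X_i|Y)-p(1-p)/n$. Hence, for some $i$,
\[
\frac{\mmse(u^{(i)}|Y)}{\Var(u^{(i)})}\ge\frac{\sqrt v-1}{4v}\ge\frac18\sqrt{\frac\eta p}.
\]
Repeating the example on $m$ disjoint blocks shows that the error need not vanish when $m$ is proportional to the total number of records.
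\end{example}

We turn to the full trade-off, in which partial leakage is allowed.

\begin{thm}
\label{thm:region}
Let $Z\in\Reals^d$ be an additive statistic with covariance $\bSigma$ and leverage at most $\eta\in(0,1]$. Then
\[
[\bzero,c\bSigma]\subseteq\calR(Z)\subseteq[\bzero,\bSigma],\qquad c=\max\Big\{\frac p8,\ 1-\epsilon(\eta,p)\Big\}.
\]
\end{thm}
\begin{proof}
See Appendix~\ref{app:dbregion}.
\end{proof}

For $n$ uniform bits, the one-bit mapping in \cite[Theorem~3]{wang} explains a fraction $2^{-n}$ of the variance of one function. For additive statistics, Theorem~\ref{thm:region} achieves at least $1/16$ of the spectral bound in all directions at once. Quantization extends the asymptotic statement to general records.

\begin{cor}
\label{cor:general}
Let the $X_i\in\Reals^k$ be i.i.d., centered and square-integrable, and let $\gamma\in(0,1)$. There is $\eta>0$, depending only on $\gamma$ and the distribution of $X_1$, such that $[\bzero,(1-\gamma)\Cov(Z)]\subseteq\calR(Z)$ for every $Z=\sum_i\bA_iX_i$ with leverage at most $\eta$.
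\end{cor}
\begin{proof}
See Appendix~\ref{app:dbregion}.
\end{proof}

The next two examples show that neither the dependence on $p$ nor additivity can be removed from Theorem~\ref{thm:region}.

\begin{example}[Rare symbols]
Let $X_1,X_2$ be independent Bernoulli$(p)$ with $p\le1/2$. If $\E[X_1+X_2|Y]=2p$, then non-negativity gives $|\E[X_1-X_2|Y]|\le2p$. The difference is uncorrelated with the sum and has variance $2p(1-p)$. Any valid factor therefore satisfies $c\le4p$.
\end{example}

\begin{example}[Parity bits]
\label{ex:parity}
Let $X$ be uniform on $\{-1,1\}^n$, with private functions $X_iX_j$ ($i<j$) and useful functions $X_i$. These are orthonormal, so \eqref{eq:spectral} permits full utility with zero leakage. However, zero leakage means that $\E[XX^T|Y]=\bI$, which forces $|\E[X|Y]|^2\le1$. Thus $c\le1/n$.
\end{example}

\section{Perfect Privacy and Fisher Information}
\label{sec:perfect}

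We now require $Y$ to be independent of $S$, so that every function of $S$ is protected. The mapping observes $S$ and a useful vector $U$, as it does when both are functions of $X$.

\begin{thm}
\label{thm:hamilton}
Let $S$ be arbitrary and let $U\in\Reals^d$ be square-integrable. If $\bK\succ\bzero$ and $\bJ(U|S)\preceq\bK^{-1}$, then there is a standard Gaussian release $Y\in\Reals^d$ of $(S,U)$ that is independent of $S$ and satisfies $\bM(U|Y)\succeq\bK$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:hamilton}.
\end{proof}

Every $Y$ independent of $S$ satisfies $\bM(U|Y)\preceq\E\,\Cov(U|S)$. The utility under perfect privacy thus lies between the two sides of the Bayesian Cram\'er--Rao inequality $\bJ(U|S)^{-1}\preceq\E\,\Cov(U|S)$.

For a smooth, positive and bounded conditional density, the mapping is explicit. In coordinates where $\bK=\bI$, set $Q_0=U$, draw an independent standard Gaussian momentum $N_0$, and solve
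\begin{equation}
\label{eq:flow}
\dot Q_t=N_t,\qquad\dot N_t=\nabla_u\log f_{U|S}(Q_t|S).
\end{equation}
The release is $Y=-N_{\pi/2}$.

\begin{rem}
This mapping uses only the gradient of the log-density, and it does not wait for any dynamics to mix. The leapfrog scheme with a Metropolis correction \cite{duane} preserves the same joint distribution as \eqref{eq:flow}. With that scheme, independence from $S$ remains exact at every step size, and discretization affects only utility.
\end{rem}

The Fisher information in Theorem~\ref{thm:hamilton} is the correct quantity for every record distribution, in the following sense.

\begin{thm}
\label{thm:exact}
Let $X_1,X_2,\ldots\in\Reals^k$ be i.i.d.\ and square-integrable, let $X^n\in\Reals^{nk}$ stack the first $n$ records, and let $\bK\succ\bzero$. The following are equivalent.
\begin{enumerate}
\item $\bJ(X_1)\preceq\bK^{-1}$.
\item For every $n$ and every matrix $\bB$ with $nk$ columns, there is a release $Y$ independent of $\bB X^n$ such that, for all $a\in\Reals^{nk}$,
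\begin{equation}
\label{eq:exact}
\Var(\E[a^TX^n|Y])\ge\min_b\,(a-\bB^Tb)^T(\bI_n\otimes\bK)(a-\bB^Tb).
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{app:exact}.
\end{proof}

The right-hand side of \eqref{eq:exact} is the optimal utility for Gaussian records with covariance $\bK$. For scalar records, the fraction of the spectral bound that perfect privacy can always retain is therefore exactly $1/(\Var(X_1)\bJ(X_1))$. This fraction is zero for discrete, uniform and exponential records. Theorems~\ref{thm:region} and \ref{thm:logconcave} show that, for finite, uniform and exponential records, an MMSE guarantee retains a constant fraction.

The next corollary is an inner bound on the estimation region of an arbitrary distribution. It is the source of the factor $p/8$ in Theorem~\ref{thm:region}, and it recovers equality in \eqref{eq:spectral} for Gaussian $Z$.

\begin{cor}
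\label{cor:fisher}
Let $Z$ be centered and square-integrable, and let $\bK\succ\bzero$. If $\E[Z|W]=W$ and $\bJ(W)\preceq\bK^{-1}$, then $[\bzero,\bK]\subseteq\calR(Z)$.
\end{cor}
\begin{proof}
See Appendix~\ref{app:exact}.
\end{proof}

\section{PUTs for Log-Concave Data}
\label{sec:logconcave}

A random vector is log-concave if, on its affine support, it has a density with a concave logarithm. Its coordinates may be strongly dependent and subject to arbitrary convex constraints. Linear maps preserve log-concavity, so the next theorem applies to any collection of linear private and useful functions of such data.

\begin{thm}
\label{thm:logconcave}
Every log-concave $Z\in\Reals^d$ with covariance $\bSigma$ satisfies
\[
[\bzero,\tfrac19\bSigma]\subseteq\calR(Z)\subseteq[\bzero,\bSigma].
\]
\end{thm}
\begin{proof}
See Appendix~\ref{app:logconcave}.
\end{proof}

The mapping discloses a continuous stream of noisy linear measurements. Each is chosen to be uncorrelated with the private functions under the analyst's current posterior, so their posterior mean never moves. To show that the useful functions are learned at a dimension-free rate, we use the following result of Letwin \cite[Theorem~1.2 and the proof of Theorem~1.1]{letwin}, also stated in \cite[Theorem~2]{kl}. If $V$ is log-concave with mean zero and identity covariance, then for every vector $v$,
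\begin{equation}
\label{eq:letwin}
\big\|\E[(v^TV)VV^T]\big\|_{\mathrm{HS}}^2\le8|v|^2,
\end{equation}
where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm.

\section{Conclusion}

We showed that second moments determine the estimation-theoretic PUT for additive statistics of independent records, asymptotically exactly when single records have vanishing influence and within a dimension-free factor otherwise. They also determine it within a factor of $9$ for linear statistics of log-concave data. Under perfect privacy, the inverse Fisher information takes the place of the covariance.

Some structure is necessary, as Example~\ref{ex:parity} shows. Our mappings assume a known data distribution, and those in Theorems~\ref{thm:synthetic} and \ref{thm:logconcave} require posterior computations whose complexity we have not analyzed. We have not optimized the numerical constants, and we do not know whether the logarithm in Theorem~\ref{thm:synthetic} is needed.

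\appendix

\section{Proofs from Section~\ref{sec:region}}

\subsection{Lemma~\ref{lem:region}}
\label{app:region}
\begin{proof}
1. Choosing one of two mappings at random and disclosing the choice averages their matrices, which gives convexity. The region is bounded by \eqref{eq:spectral}. Suppose $\bM(Z|Y_k)\to\bM$, and let $W_k=\E[Z|Y_k]$. The variables $|W_k|^2\le\E[|Z|^2|Y_k]$ are uniformly integrable. A subsequential weak limit $(Z,W)$ of $(Z,W_k)$ therefore satisfies $\E[WW^T]=\bM$ and $\E[(Z-W)g(W)]=0$ for all bounded continuous $g$. Hence $\bM(Z|W)=\bM$.

2. Generate $Y_k$ from $Z_k$ so that $\bM(Z_k|Y_k)=\bM_k$. Since $\|\E[Z-Z_k|Y_k]\|_2\to0$, we have $\bM(Z|Y_k)\to\bM$, and part~1 applies.

3. If $Z\to W\to Y$, then $\E[Z|Y]=\E[W|Y]$.

4. Let $\bM_0\in[\bzero,c\bI]$ and let $\bH$ be symmetric. Let $\bH_+$ be the positive part of $\bH$ and $\bPi$ the projector onto its range. The corresponding release has $\bM=\bPi\bM\bPi\succeq c\bPi$, so
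\[
\tr(\bH\bM)=\tr(\bH_+\bM)\ge c\,\tr(\bH_+)\ge\tr(\bH\bM_0).
\]
Thus no hyperplane strictly separates $\bM_0$ from the compact convex set $\calR(Z)$.
\end{proof}

\section{Proofs from Section~\ref{sec:database}}

Throughout this appendix, $s(X)=\sum_is_i(X_i)$ is an additive statistic with leverage at most $\eta$, normalized to have covariance $\bI$. We regard distributions and real functions on an alphabet as column vectors. Let $\bA_i$ have columns $s_i(x)$, and put $\bSigma_i\defined\bA_i\diag(\mu_i)\bA_i^T$ and $\lambda\defined\eta/p$. Then
\begin{equation}
\label{eq:setup}
\bA_i\mu_i=0,\qquad\sum_i\bSigma_i=\bI,\qquad\bSigma_i\preceq\eta\bI,\qquad\bA_i\bA_i^T\preceq\lambda\bI.
\end{equation}

\subsection{Dirichlet Identities}

For a probability vector $v$, let $\bC(v)\defined\diag(v)-vv^T$, so that $\bzero\preceq\bC(v)\preceq\bI$. A Dirichlet vector $V\sim\Dir(\beta\mu)$ satisfies
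\begin{equation}
\label{eq:moments}
\E V=\mu,\qquad\Cov(V)=\frac{\bC(\mu)}{1+\beta},\qquad\E\,\bC(V)=\frac{\beta\,\bC(\mu)}{1+\beta}.
\end{equation}

\begin{lem}
\label{lem:dirichlet}
\begin{enumerate}
\item If $V\sim\Dir(\beta\mu)$ and $g$ is $C^1$, then $\beta\,\E[(V-\mu)g(V)]=\E[\bC(V)\nabla g(V)]$.
\item If $V_i''\sim\Dir(4\mu_i/p)$ are independent, then $W''\defined\sum_i\bA_iV_i''$ has a score $\xi$ that is a function of $V''$ and satisfies $\E[\xi\xi^T]\preceq(8/p)\bI$.
\end{enumerate}
\end{lem}
\begin{proof}
1. By polynomial approximation in $C^1$, it suffices to take $g(v)=\prod_xv_x^{k_x}$. With $k=\sum_xk_x$, coordinate $x$ of the identity reads
\[
\beta\,\E[V_xg]-\beta\mu(x)\E g=k_x\E g-k\,\E[V_xg].
\]
This is the Dirichlet moment formula $(\beta+k)\E[V_xg]=(\beta\mu(x)+k_x)\E g$.

2. Let $V\sim\Dir(\alpha)$, where $\alpha=\alpha_0\mu_i$ and $\alpha_0=4/p$. Since $\alpha_x\ge4$, the density vanishes on the boundary of the simplex. If $\sum_xh_x=0$, integration by parts gives $\E[h^T\nabla g(V)]=\E[\zeta g(V)]$, where $\zeta=-\sum_xh_x(\alpha_x-1)/V_x$. In particular, $\E\zeta=0$. For $x\ne y$,
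\[
\E\frac1{V_x^2}=\frac{(\alpha_0-1)(\alpha_0-2)}{(\alpha_x-1)(\alpha_x-2)},\qquad
\E\frac1{V_xV_y}=\frac{(\alpha_0-1)(\alpha_0-2)}{(\alpha_x-1)(\alpha_y-1)}.
\]
Using $\sum_{x\ne y}h_xh_y=-\sum_xh_x^2$, we obtain
\[
\E\zeta^2=(\alpha_0-1)(\alpha_0-2)\sum_x\frac{h_x^2}{\alpha_x-2}\le2\alpha_0\sum_x\frac{h_x^2}{\mu_i(x)}.
\]
For a vector $a$, apply this to $V_i''$ with $h=\diag(\mu_i)\bA_i^Ta$, and call the resulting variable $\zeta_i$. By \eqref{eq:setup}, the entries of $h$ sum to zero and $\bA_ih=\bSigma_ia$. Summing over $i$ gives $\E[a^T\nabla f(W'')]=\E[f(W'')\sum_i\zeta_i]$. The sum is linear in $a$, so it has the form $a^T\xi$. By independence, $\E(a^T\xi)^2\le2\alpha_0\sum_ia^T\bSigma_ia=8|a|^2/p$.
\end{proof}

\subsection{Theorem~\ref{thm:synthetic}}
\label{app:synthetic}

Let $L\defined\lceil\log_2(2/\eta)\rceil$ and $\beta\defined\sqrt{\lambda L}$, so that $\epsilon=600\beta$. If $\beta>1/25$, an independent copy of $X$ has all the required properties. We assume $\beta\le1/25$. Note that $p\le1/2$ and $\eta\le\lambda\le\beta^2$.

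\subsubsection*{The mapping}
Let $V_i'\sim\Dir(\beta\mu_i)$ and $V_i''\sim\Dir(4\mu_i/p)$, $i\in[n]$, all be independent. Given these vectors, independently draw $X_i$ from the distribution $(1-\beta)V_i'+\beta V_i''$ and $X_i'$ from the distribution $V_i'$. Both $X$ and $X'$ have the distribution of the data. The mapping begins by sampling $(V',V'',X')$ from its conditional distribution given the observed $X$. Put
\[
W\defined\E[s(X)|V',V'']=(1-\beta)\sum_i\bA_iV_i'+\beta W''.
\]

Next, draw independent uniform labels $\tau_i\in[0,1]$ and process the records in decreasing order of their labels. Let $i_k$ be the record processed at step $k$, and let $F_k$ be the set of records that remain after step $k$. For $i=i_k$, let $q_i$ be the conditional distribution of $X_i'$ given $W$ and $(X_j')_{j\notin F_{k-1}}$, with the set $F_{k-1}$ regarded as fixed. Using fresh randomness, draw $Y_i$ from $X_i'$ according to a maximal coupling of $q_i$ and $\mu_i$.

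Let $\calG_k$ be generated by $W$ and $(i_l,X'_{i_l},Y_{i_l})_{l\le k}$. The earlier outputs are functions of $W$, the earlier $X_j'$ and independent randomness, so conditioning on them does not change $q_i$. Given $\calG_{k-1}$ and the whole order, $Y_{i_k}$ therefore has distribution $\mu_{i_k}$. It follows that $Y\sim X$ and that $Y$ is independent of $W$. Since $X\to(V',V'')\to Y$,
\[
\E[s(X)|Y]=\E[W|Y]=0.
\]
It remains to bound the errors.

\subsubsection*{Integration by parts with few unprocessed records}
Fix $t\in(0,1]$, and let $b_j$ be the indicator of $\{\tau_j\le t\}$. For $\calI\subseteq[n]$, define
\[
W_\calI\defined(1-\beta)\sum_{j\in\calI}\bA_jV_j'+\beta W'',\qquad
O_\calI\defined\big((b_j)_{j\in\calI},\ (X_j')_{j\in\calI,\,b_j=0}\big).
\]
The variables $\omega_j\defined(b_j,V_j')$ are independent.

\begin{lem}
\label{lem:parts}
Let $t\ge25\beta$ and $|\calI|\ge n-1$. Let $G$ be a constant vector plus a sum of bounded vector-valued functions of the individual $\omega_j$, $j\in\calI$. If $f(w,o)$ is a test function of $w$ for each $o$, then
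\[
\big|\E[G^T\nabla_wf(W_\calI,O_\calI)]\big|\le\frac6{\sqrt t}\,\|G\|_2\,\|f(W_\calI,O_\calI)\|_2.
\]
\end{lem}
\begin{proof}
We omit the arguments of $f$. For $j\in\calI$, let
\[
w_j\defined\frac{(1+\beta)b_j}{(1-\beta)t}\bA_jV_j',\qquad
\bT_j\defined\frac{(1+\beta)b_j}{\beta t}\bA_j\bC(V_j')\bA_j^T,\qquad
\gamma\defined\frac{2\lambda}{\beta t}.
\]
By \eqref{eq:setup} and \eqref{eq:moments}, we have $\bzero\preceq\bT_j\preceq\gamma\bI$ and
\begin{equation}
\label{eq:wT}
\E w_j=0,\qquad\E[w_jw_j^T]\preceq\frac2t\bSigma_j,\qquad
\E\bT_j=\bSigma_j,\qquad\E(\bT_j-\bSigma_j)^2\preceq\gamma\bSigma_j.
\end{equation}
When $b_j=1$, the observation $O_\calI$ does not involve $X_j'$. We may therefore apply part~1 of Lemma~\ref{lem:dirichlet} to $V_j'$, conditionally on $b$, $V''$ and the other records. For every bounded vector $H$ that is a function of $(\omega_l)_{l\ne j}$, this gives
\begin{equation}
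\label{eq:stein}
\E[(\bT_jH)^T\nabla f]=\E[(H^Tw_j)f].
\end{equation}

A bounded function $H$ of $(\omega_j)_{j\in\calI}$ has the orthogonal Hoeffding decomposition $H=\sum_{F\subseteq\calI}H_F$. Here $H_F$ depends only on $(\omega_j)_{j\in F}$ and has mean zero in each of these variables. We say that $H$ has degree at most $r$ if $H_F=0$ for $|F|>r$. Define
\[
\calD H\defined\sum_F\sum_{j\in\calI\setminus F}H_F^Tw_j,\qquad
\calE H\defined\sum_F\Big(\bI-\sum_{j\in\calI\setminus F}\bT_j\Big)H_F.
\]
By \eqref{eq:stein},
\begin{equation}
\label{eq:iterate}
\E[H^T\nabla f]=\E[(\calD H)f]+\E[(\calE H)^T\nabla f].
\end{equation}

Suppose $H$ has degree at most $r$. The term $H_F^Tw_j$ belongs to the Hoeffding component indexed by $F\cup\{j\}$, and each component receives at most $r+1$ terms. Cauchy--Schwarz, independence and \eqref{eq:wT} give
\[
\|\calD H\|_2^2\le(r+1)\sum_F\sum_{j\in\calI\setminus F}\E(H_F^Tw_j)^2\le\frac{2(r+1)}t\|H\|_2^2.
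\]
Next, write
\[
\calE H=\sum_F\Big(\bI-\sum_{j\in\calI\setminus F}\bSigma_j\Big)H_F-\sum_F\sum_{j\in\calI\setminus F}(\bT_j-\bSigma_j)H_F.
\]
The matrix in the first sum is deterministic and is a sum of at most $r+1$ matrices $\bSigma_j$. That sum therefore has norm at most $(r+1)\eta\|H\|_2$. By the argument used for $\calD$, the second sum has norm at most $\sqrt{(r+1)\gamma}\,\|H\|_2$. If $r\le L$, then
\[
(r+1)\eta\le2L\eta\le\beta^2\le\frac1{10},\qquad(r+1)\gamma\le\frac{4L\lambda}{\beta t}=\frac{4\beta}t\le\frac4{25}.
\]
Thus $\|\calE H\|_2\le\frac12\|H\|_2$, and $\calE H$ has degree at most $r+1$.

Since $G$ has degree at most $1$, we can apply \eqref{eq:iterate} $L$ times with these bounds. For the remainder we use the score $\xi$ of Lemma~\ref{lem:dirichlet}, noting that $(W'',\xi)$ is independent of $(b,V',X')$. This yields
\[
\E[G^T\nabla f]=\E\Big[f\cdot\Big(\sum_{l=0}^{L-1}\calD\calE^lG+\frac1\beta\,\xi^T\calE^LG\Big)\Big].
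\]
The norm of the expression in parentheses is at most $\|G\|_2$ times
\[
\sqrt{\frac2t}\sum_{l\ge0}2^{-l}\sqrt{l+2}+2^{-L}\sqrt{\frac8{p\beta^2}}
\le\sqrt{\frac{24}t}+\frac\eta2\sqrt{\frac8\eta}\le\frac6{\sqrt t}.
\]
Here the series is at most $\sqrt{12}$ by Cauchy--Schwarz, and $p\beta^2\ge\eta$.
\end{proof}

\subsubsection*{The error in one record}
Fix $i$, condition on $\tau_i=t$, and take $\calI=[n]\setminus\{i\}$. Then $q_i$ is the conditional distribution of $X_i'$ given $(W,O_\calI)$. By Bayes' rule,
\[
\E\big[|q_i(x)-\mu_i(x)|\,\big|\,\tau_i=t\big]=\mu_i(x)\,\big\|P_{W,O_\calI|X_i'=x}-P_{W,O_\calI}\big\|_1.
\]
We have $W=W_\calI+(1-\beta)\bA_iV_i'$. The last term has length at most $\sqrt\lambda$, and $(W_\calI,O_\calI)$ is independent of $(V_i',X_i')$. For $t\ge25\beta$ and $|f|\le1$, apply Lemma~\ref{lem:parts} with the constant $G=h-h'$ along the segment from $h'$ to $h$. This gives
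\[
|\E f(W_\calI+h,O_\calI)-\E f(W_\calI+h',O_\calI)|\le6|h-h'|/\sqrt t.
\]
Averaging over the two distributions of the shift bounds the $L_1$ distance above by $12\sqrt{\lambda/t}$. For $t<25\beta$ we bound it by $2$. Integrating over $t$,
\begin{equation}
\label{eq:single}
\E|q_i(x)-\mu_i(x)|\le(50\beta+24\sqrt\lambda)\,\mu_i(x)\le74\beta\,\mu_i(x).
\end{equation}
Under a maximal coupling, the events $\{X_i'=x\ne Y_i\}$ and $\{Y_i=x\ne X_i'\}$ have conditional probabilities summing to $|q_i(x)-\mu_i(x)|$. Hence $\Pr(X_i'\ne Y_i)\le37\beta$ and, for every centered $u_i$,
\begin{equation}
\label{eq:singleu}
\E(u_i(X_i')-u_i(Y_i))^2\le2\sum_xu_i(x)^2\,\E|q_i(x)-\mu_i(x)|\le148\beta\,\Var(u_i(X_i)).
\end{equation}

\subsubsection*{The posterior mean of the unprocessed records}
Let $u=\sum_iu_i$ be uncorrelated with $s$ and have variance $1$. For a fixed set $F$, define
\[
R(F)\defined\E\Big[\sum_{i\in F}u_i(X_i')\ \Big|\ W,(X_j')_{j\notin F}\Big].
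\]
Let $r(t)$ be the second moment of $R(F)$ for the random set $F=\{i\mid\tau_i\le t\}$. With $\calI=[n]$, this variable is $\E[\sum_ib_iu_i(X_i')|W,O_\calI]$. In particular, $r(t)\le t$.

When $b_i=1$, we can average $u_i(X_i')$ to $u_i^TV_i'$ and apply part~1 of Lemma~\ref{lem:dirichlet}. For $f=f(W,O_\calI)$, this gives
\[
\E\Big[f\sum_ib_iu_i(X_i')\Big]=\E[G^T\nabla f],\qquad
G\defined(1-\beta)\sum_ib_ig_i,\qquad g_i\defined\frac1\beta\bA_i\bC(V_i')u_i.
\]
By \eqref{eq:moments}, $\E g_i=\E[s_i(X_i)u_i(X_i)]/(1+\beta)$. Since $u$ is uncorrelated with $s$, it follows that $\E G=0$. By \eqref{eq:setup}, $|g_i|^2\le\lambda\beta^{-2}u_i^T\bC(V_i')u_i$, so $\E|g_i|^2\le(\lambda/\beta)\Var(u_i(X_i))$. Independence now gives $\|G\|_2^2\le t\lambda/\beta$. Test functions are dense in $L_2$, so Lemma~\ref{lem:parts} implies $r(t)\le36\lambda/\beta$ for $t\ge25\beta$. Since $\ln(1/\beta)\le\frac12\ln(1/\eta)\le L/2$,
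\[
\int_0^1\frac{r(t)}t\,dt\le25\beta+\frac{36\lambda}\beta\cdot\frac L2=43\beta.
\]
Put $R_k\defined R(F_k)$. The set $F_k$ is uniform among sets of size $n-k$, and $R(\emptyset)=0$. Also, $\int_0^1\binom njt^{j-1}(1-t)^{n-j}dt=1/j$ for $j\ge1$. Therefore
\begin{equation}
\label{eq:Rsum}
\sum_{k=0}^{n-1}\frac{\E R_k^2}{n-k}=\int_0^1\frac{r(t)}t\,dt\le43\beta.
\end{equation}

\subsubsection*{The total error}
We have $R_k=\E[\sum_{i\in F_k}u_i(X_i')|\calG_k]$. Given $\calG_k$, the next record is uniform in $F_k$ and independent of $X'$. Hence $\E[R_{k+1}|\calG_k]=(1-\frac1{n-k})R_k$. Expanding the squares and using $R_n=0$ and \eqref{eq:Rsum},
\[
\sum_{k=0}^{n-1}\E(R_{k+1}-R_k)^2=2\sum_{k=0}^{n-1}\frac{\E R_k^2}{n-k}-\E R_0^2\le86\beta-\E R_0^2.
\]
The process $\E[u(X')|\calG_k]-\sum_{i\notin F_k}u_i(Y_i)$ is a martingale that starts at $R_0$ and ends at $u(X')-u(Y)$. Its $k$-th increment is $u_{i_k}(X'_{i_k})-u_{i_k}(Y_{i_k})+R_k-R_{k-1}$. Orthogonality of the increments and \eqref{eq:singleu} give
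\[
\E(u(X')-u(Y))^2\le\E R_0^2+2\cdot148\beta+2(86\beta-\E R_0^2)\le468\beta.
\]

Finally, the pairs $(X_i,X_i')$ are independent. By \eqref{eq:moments}, the joint distribution matrix of pair $i$ is
\[
\E\big[((1-\beta)V_i'+\beta V_i'')V_i'^T\big]=\frac{1-\beta}{1+\beta}\diag(\mu_i)+\frac{2\beta}{1+\beta}\mu_i\mu_i^T.
\]
Thus $\Pr(X_i\ne X_i')\le2\beta$ and $\E(u(X)-u(X'))^2\le4\beta$. We conclude that $\Pr(X_i\ne Y_i)\le39\beta$ and
\[
\E(u(X)-u(Y))^2\le(2+\sqrt{468})^2\beta\le600\beta,
\]
which completes the proof of Theorem~\ref{thm:synthetic}.\qed

\subsection{Theorem~\ref{thm:region} and Corollary~\ref{cor:general}}
\label{app:dbregion}
\begin{proof}[Proof of Theorem~\ref{thm:region}]
Assume $\bSigma=\bI$. Apply Lemma~\ref{lem:dirichlet} with $s(X)=Z$, and couple $X$ to $V''$ by drawing $X_i$ from $V_i''$. Then $\E[Z|W'']=W''$ and $\bJ(W'')\preceq(8/p)\bI$. Corollary~\ref{cor:fisher}, whose proof does not use this appendix, gives $[\bzero,(p/8)\bI]\subseteq\calR(Z)$.

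Now suppose $\epsilon=\epsilon(\eta,p)<1$, and let $\bPi$ be an orthogonal projector. If $\bPi=\bI$, take $Y=X$. Otherwise apply Theorem~\ref{thm:synthetic} to $(\bI-\bPi)Z$, which has leverage at most $\eta$. The release satisfies $(\bI-\bPi)\E[Z|Y]=0$, and $\mmse(a^TZ|Y)\le\epsilon|a|^2$ for $a$ in the range of $\bPi$. Hence $\bM(Z|Y)\succeq(1-\epsilon)\bPi$, and part~4 of Lemma~\ref{lem:region} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
We may assume that $X_1$ is not constant. By martingale convergence, there is a finite quantizer $\kappa$ such that $\hat X_i\defined\E[X_i|\kappa(X_i)]$ has covariance at least $(1-\gamma/2)\Cov(X_1)$. Let $p$ be the smallest positive probability of a cell. The statistic $\hat Z=\sum_i\bA_i\hat X_i$ satisfies $\E[Z|\hat Z]=\hat Z$ and $\Cov(\hat Z)\succeq(1-\gamma/2)\Cov(Z)$, and has leverage at most $2\eta$. Choose $\eta\le1/2$ with $\epsilon(2\eta,p)\le\gamma/2$, and apply Theorem~\ref{thm:region} and part~3 of Lemma~\ref{lem:region}.
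\end{proof}

\section{Proofs from Section~\ref{sec:perfect}}

\subsection{Theorem~\ref{thm:hamilton}}
\label{app:hamilton}
\begin{proof}
Replacing $U$ by $\bK^{-1/2}U$, we may assume $\bK=\bI$. It suffices to find a standard Gaussian $Y$, independent of $S$, such that
\begin{equation}
\label{eq:corr}
\E[(a^TU)(a^TY)]\ge1\quad\text{for every unit vector }a.
\end{equation}
Indeed, Cauchy--Schwarz then gives $\Var(\E[a^TU|Y])\ge1$.

First suppose that each $f_{U|S}(\cdot|s)$ is smooth, positive and bounded. The flow \eqref{eq:flow} conserves the energy $|N_t|^2/2-\log f_{U|S}(Q_t|S)$. The speed of each trajectory is therefore bounded, and the flow exists for all time. It also preserves volume, by Liouville's theorem. Consequently $(S,Q_t,N_t)\sim(S,U,N_0)$ for all $t$. In particular, $Y=-N_{\pi/2}$ is standard Gaussian and independent of $(S,Q_{\pi/2})$.

The variables $x_t\defined a^TN_t$ form a curve on the unit sphere of $L_2$. By stationarity,
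\[
\|x_t-x_{t'}\|_2\le|t-t'|\sqrt{a^T\bJ(U|S)a}\le|t-t'|.
\]
The angle between two points of a unit sphere is at most the length of any curve on the sphere that joins them. Hence $\E[x_tx_{\pi/2}]\ge\cos(\pi/2-t)$ for $0\le t\le\pi/2$. Since $Q_{\pi/2}$ is independent of $x_{\pi/2}$,
\[
\E[(a^TU)(a^TY)]=\E[a^T(Q_{\pi/2}-Q_0)\,x_{\pi/2}]=\int_0^{\pi/2}\E[x_tx_{\pi/2}]\,dt\ge1.
\]

In general, let $U_\delta=U+\delta G$, where $G$ is an independent standard Gaussian vector. Its conditional density is smooth, positive and bounded. A score of $U$ given $S$ is also a score of $U_\delta$ given $S$, as one sees by conditioning on $G$. Thus $\bJ(U_\delta|S)\preceq\bI$. The first part gives a standard Gaussian $Y_\delta$, independent of $S$, with $\E[(a^TU)(a^TY_\delta)]\ge1-\delta$.

The distributions of $(S,U,Y_\delta)$ are tight. A subsequential weak limit as $\delta\to0$ has the same $(S,U)$ and $(S,Y)$ marginals. It satisfies \eqref{eq:corr}, because $|U|^2+|Y_\delta|^2$ is uniformly integrable.
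\end{proof}

\subsection{Corollary~\ref{cor:fisher} and Theorem~\ref{thm:exact}}
\label{app:exact}

\begin{lem}
\label{lem:projector}
Let $W$ be square-integrable with $\bJ(W)\preceq\bI$, and let $\bPi$ be an orthogonal projector. There is a release $Y$, independent of $(\bI-\bPi)W$, with $\bM(W|Y)\succeq\bPi$.
\end{lem}
\begin{proof}
The case $\bPi=\bzero$ is trivial. Otherwise write $\bPi=\bO\bO^T$ with $\bO^T\bO=\bI$. Let $S=(\bI-\bPi)W$ and $U=\bO^TW$, and let $\xi$ be a score of $W$ with $\E[\xi\xi^T]\preceq\bI$. Apply the score identity to $g((\bI-\bPi)w)f(\bO^Tw)$, for test functions $f$ and $g$, and multiply by $\bO^T$. The result is
\[
\E[g(S)\nabla f(U)]=\E[g(S)\,\bO^T\xi\,f(U)].
\]
Hence $\bJ(U|S)\preceq\bI$, and Theorem~\ref{thm:hamilton} provides $Y$. Since $\E[S|Y]$ is constant, $\bM(W|Y)=\bO\bM(U|Y)\bO^T\succeq\bPi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fisher}]
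Change coordinates so that $\bK=\bI$. Then combine Lemma~\ref{lem:projector} with parts~3 and 4 of Lemma~\ref{lem:region}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We may assume $\bK=\bI$ and $\E X_1=0$. If $\bJ(X_1)\preceq\bI$, stacking the independent centered scores of the records gives $\bJ(X^n)\preceq\bI$. Apply Lemma~\ref{lem:projector} with the projector $\bPi$ onto the kernel of $\bB$. The right-hand side of \eqref{eq:exact} is $a^T\bPi a$, so statement~2 follows.

Conversely, assume statement~2. Let $\psi$ be smooth and compactly supported on $\Reals^k$, and put $v=\E\nabla\psi(X_1)$. Let $\bar X$ be the sample mean, and take the private statistic $\bB X^n=(X_i-\bar X)_{i\in[n]}$. The vector $a=(v,\dots,v)/\sqrt n$ lies in the kernel of $\bB$, so the right-hand side of \eqref{eq:exact} equals $|v|^2$. The variable
\[
g_n\defined\frac1{\sqrt n}\sum_i\big(\psi(X_i-\bar X)-\E\psi(X_1)\big)
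\]
is a function of $\bB X^n$, so $\E[g_n|Y]$ is constant. Therefore
\begin{equation}
\label{eq:converse}
|v|^2\le\Var\big(\E[\sqrt n\,v^T\bar X+g_n|Y]\big)\le\E(\sqrt n\,v^T\bar X+g_n)^2.
\end{equation}
By the fundamental theorem of calculus,
\[
\sqrt n\,v^T\bar X+g_n=\frac1{\sqrt n}\sum_i\big(\psi(X_i)-\E\psi(X_1)\big)+\sqrt n\,\bar X^Te_n,
\]
where $e_n\defined v-\frac1n\sum_i\int_0^1\nabla\psi(X_i-t\bar X)\,dt$. The vectors $e_n$ are uniformly bounded and tend to zero almost surely. The variables $n|\bar X|^2$ are uniformly integrable, since they converge in distribution to a limit with the same mean. Hence $\|\sqrt n\,\bar X^Te_n\|_2\to0$, and \eqref{eq:converse} gives
\[
|\E\nabla\psi(X_1)|^2\le\Var(\psi(X_1))\le\E\psi(X_1)^2.
\]
The map $\psi\mapsto\E\nabla\psi(X_1)$ thus extends to an operator of norm at most $1$ from $L_2(P_{X_1})$ to $\Reals^k$. By the Riesz representation theorem, it has the form $\E[\xi\psi(X_1)]$ with $\E[\xi\xi^T]\preceq\bI$. Truncation and mollification extend the identity to all test functions, so $\xi$ is a score.
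\end{proof}

\section{Proofs from Section~\ref{sec:logconcave}}

\subsection{Theorem~\ref{thm:logconcave}}
\label{app:logconcave}
\begin{proof}
Assume $\E Z=0$ and $\bSigma=\bI$, and suppose first that the distribution $\nu$ of $Z$ has compact support. Fix a projector $\bPi=\bO\bO^T$ of rank $k\ge1$, with $\bO^T\bO=\bI_k$. We verify the hypothesis of part~4 of Lemma~\ref{lem:region} with $c=1/9$.

For a vector $h$ and a symmetric matrix $\bQ$, let $\nu_{h,\bQ}$ be the probability measure proportional to $\exp(h^Tz-z^T\bQ z/2)\,\nu(dz)$. Its mean $a$ and covariance $\bA\succ\bzero$ are smooth functions of $(h,\bQ)$. Define
\[
\bR\defined(\bO^T\bA^{-1}\bO)^{-1},\qquad\bC\defined\bA^{-1}\bO\bR^{1/2},\qquad\bN\defined\bA^{1/2}\bC.
\]
Then $\bN^T\bN=\bI_k$, and so $\bC\bC^T\preceq\bA^{-1}$. Let $B_t$ be a Brownian motion in $\Reals^k$. Starting from zero, solve
\[
dh_t=\bC_t\,dB_t+\bC_t\bC_t^Ta_t\,dt,\qquad d\bQ_t=\bC_t\bC_t^T\,dt
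\]
up to the explosion time. Since $\bQ_t\succeq\bzero$, the measure $\nu_t\defined\nu_{h_t,\bQ_t}$ is log-concave. By It\^o's formula, its density $F_t=d\nu_t/d\nu$ satisfies $dF_t(z)=F_t(z)(z-a_t)^T\bC_t\,dB_t$. Consequently,
\begin{align}
da_t&=\bA_t\bC_t\,dB_t=\bO\bR_t^{1/2}\,dB_t,\label{eq:mean}\\
d\bA_t&=\bA_t^{1/2}\Big(\sum_{j=1}^k\bT_t(n_j)\,dB_{t,j}-\bN_t\bN_t^T\,dt\Big)\bA_t^{1/2}.\nonumber
\end{align}
Here $n_1,\dots,n_k$ are the orthonormal columns of $\bN_t$, and $\bT_t(v)\defined\int(v^Ty)\,yy^T\,\nu_t(dz)$ with $y=\bA_t^{-1/2}(z-a_t)$.

By It\^o's formula again, the drift of $\bA_t^{-1}$ is
\[
\bA_t^{-1/2}\Big(\bN_t\bN_t^T+\sum_j\bT_t(n_j)^2\Big)\bA_t^{-1/2}.
\]
The symmetry of third moments and \eqref{eq:letwin} give, for every $v$,
\[
\sum_j|\bT_t(n_j)v|^2=\sum_j|\bT_t(v)n_j|^2\le\|\bT_t(v)\|_{\mathrm{HS}}^2\le8|v|^2.
\]
The drift is therefore at most $9\bA_t^{-1}$, and $e^{-9t}v^T\bA_t^{-1}v$ is a non-negative local supermartingale. Such a process is almost surely bounded up to the explosion time. Since $\bC_t\bC_t^T\preceq\bA_t^{-1}$ and $a_t$ is bounded, $(h_t,\bQ_t)$ cannot explode in finite time. Fatou's lemma now gives $\E\bA_t^{-1}\preceq e^{9t}\bI$. By operator convexity of the inverse,
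\[
\E\bR_t\succeq(\bO^T\E[\bA_t^{-1}]\bO)^{-1}\succeq e^{-9t}\bI_k.
\]

For bounded $g$, the process $\int g\,d\nu_t$ is a bounded local martingale, so $\E\nu_t=\nu$. Hence there is a joint distribution of $Z\sim\nu$ and $Y_t=(h_t,\bQ_t)$ under which $Z$ has conditional distribution $\nu_t$ given $Y_t$. By \eqref{eq:mean}, $\E[Z|Y_t]=a_t$ is a bounded martingale in the range of $\bPi$, and
\[
\bM(Z|Y_t)=\int_0^t\bO\,\E[\bR_r]\,\bO^T\,dr\succeq\frac{1-e^{-9t}}9\,\bPi.
\]
Let $t\to\infty$ and use the compactness of $\calR(Z)$. We obtain $\bM\in\calR(Z)$ with $\bM=\bPi\bM\bPi\succeq\bPi/9$, as required.

For general $Z$, let $Z_l$ be obtained by conditioning $Z$ on the ball of radius $l$ and centering. It is log-concave and compactly supported. Resampling only when $|Z|>l$ gives a coupling with $\|Z_l-Z\|_2\to0$, so $\bSigma_l\defined\Cov(Z_l)\to\bI$. For $\bM\in[\bzero,\bI/9]$, we have shown that $\bSigma_l^{1/2}\bM\bSigma_l^{1/2}\in\calR(Z_l)$. Part~2 of Lemma~\ref{lem:region} completes the proof.
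\end{proof}

\end{document}
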